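# One Flow Box Suffices: Planarity of Compact Spaces Carrying Complex Haar Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which compact spaces carry a complex Haar system, that is, a space of continuous complex functions of finite dimension at least two from which best uniform approximation is always unique. Compact planar sets do, and the complex Mairhuber problem asks whether there are others. Henderson and Ummel showed in 1973 that there are none among locally connected spaces. We settle the problem for all compact spaces that admit a nontrivial continuous flow, or have one open subset of the form $T\times\mathbb R$. No assumption is made on the rest of the space. In particular, no solenoid carries a complex Haar system, and the circle is the only compact connected group that does. The proof rests on a rigidity phenomenon: an obstruction to planarity forces the merely continuous Haar system to be piecewise real along every strand of the flow box, and neighboring real strands then violate the Haar condition. The problem for arbitrary compact spaces remains open.

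## I. Introduction

Unique interpolation and unique best approximation are governed by the same condition. Let $X$ be a compact Hausdorff space. A subspace $V\subset C(X;\mathbb C)$ of dimension $n\ge2$ is a *complex Haar system* if each nonzero member has at most $n-1$ zeros. By theorems of Haar and Kolmogorov [1], [2], this holds exactly when every continuous function has a unique best uniform approximation from $V$.

Over the reals, Mairhuber's theorem says that the domain of a Haar system embeds in a circle [3]–[5]. Over the complex numbers, polynomials give Haar systems on compact planar sets. The *complex Mairhuber problem* asks whether every domain of a complex Haar system is planar. The classical approach excludes the Kuratowski graphs and the sphere. It cannot treat spaces such as solenoids, which are nonplanar although all their proper closed subsets are planar.

In this paper, we solve the problem whenever $X$ contains a single *flow box*, meaning a nonempty open subset homeomorphic to $T\times\mathbb R$. We place $n-2$ interpolation nodes on one strand $\{t\}\times\mathbb R$ and track the interpolation determinant as another node passes them on a neighboring strand. If its winding is stable, we construct a planar embedding of $X$. If it is unstable, we show that the strand is piecewise a real curve. Finally, we show that the winding cannot be unstable on every strand.

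### A. Contributions

- **Planarity.** Theorem 1 shows that a compact space with a flow box carries a complex Haar system if and only if it is planar. It holds in every dimension $n\ge2$ and assumes only continuity of the functions.
- **An embedding criterion.** Proposition 1 turns a continuous injection of a punctured space into an embedding of the whole space. The injection need not have a limit at the puncture.
- **Rigidity.** Theorem 2 shows that a strand with unstable winding lies piecewise in copies of real projective space. Theorem 3 deduces that a stable strand exists.

### B. Related Work

Schoenberg and Yang [6] proved planarity for finite polyhedra. Overdeck [7] pursued the problem further, and Henderson and Ummel [8] proved his conjecture for locally connected compact spaces. Theirs is the strongest published result known to us. Our hypothesis is independent of local connectedness and admits indecomposable continua.

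Skopenkov [10] showed that the deleted product of the 3-adic solenoid maps antisymmetrically to the circle. The usual configuration-space obstruction therefore does not detect its nonplanarity.

Three of our steps have older relatives. Deducing genus zero from vanishing intersection numbers is familiar from the weak Hanani–Tutte theorem [13]. Lemma 3 is in the spirit of Hopf's chord theorem [14]. Step 3 of Appendix B-C is a nonlinear relative of the fact that a sum of two planar continua has interior unless they are parallel segments. That fact is due to Kleptsyn for paths [15]; see [16] for the general case. We prove all three steps in the forms we need.

### C. Paper Organization

Section II states the main theorem and defines regular strands. Section III constructs an embedding from one regular strand, and Section IV shows that such a strand exists. Section V gives consequences, and Section VI concludes. The technical proofs are in the appendices.

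### D. Notation

We write $\mathbb P^d$ for complex projective space and $S^2=\mathbb P^1=\mathbb C\cup\{\infty\}$. Circles in $S^2$ include extended real lines. A *real form* of $\mathbb P^d$ is a projective image of $\mathbb{RP}^d$. A *continuum* is a compact connected metrizable space.

In an affine chart $(\tau,w)$ of $\mathbb P^2$, $m(a,b)\in S^2$ denotes the slope of the complex line through a finite point $a$ and a point $b\ne a$. Thus $m(a,\cdot)$ is projection from $a$. We identify parametrized arcs with their images and pass to subsequences without relabeling.

## II. Setting and Main Result

### A. Haar Systems and Projections

Choose a basis $f_1,\dots,f_n$ of a complex Haar system on an infinite compact space $X$. The Haar condition says that
$$D(x_1,\dots,x_n):=\det\big(f_k(x_l)\big)\ne0$$
for distinct points. The basis embeds $X$ in $\mathbb P^{n-1}$, so $X$ is metrizable. Each hyperplane contains at most $n-1$ points of $X$. We use two consequences.

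- Projection from an $(n-2)$-tuple $\boldsymbol x$ of distinct points is a continuous injection $\pi_{\boldsymbol x}:X\setminus\boldsymbol x\to S^2$. The ratio $D(a,\boldsymbol x,c)/D(b,\boldsymbol x,c)$ is a Möbius function of $\pi_{\boldsymbol x}(c)$, with zero $\pi_{\boldsymbol x}(a)$ and pole $\pi_{\boldsymbol x}(b)$.
- Projection from an $(n-3)$-tuple $\boldsymbol p$ maps $X\setminus\boldsymbol p$ injectively onto a subset of $\mathbb P^2$ with no three collinear points.

**Theorem 1.** *Let $X$ be a compact Hausdorff space with a nonempty open subset homeomorphic to $T\times\mathbb R$ for some space $T$. For every $n\ge2$, $X$ carries a complex Haar system of dimension $n$ if and only if $X$ embeds in the plane.*

Polynomials prove sufficiency. For necessity, we first remove the elementary cases.

**Lemma 1.** *It suffices to embed $X$ in $S^2$ under the additional assumptions that $n\ge3$, that $X$ is a continuum, and that $T$ is a Cantor set.*

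*Proof.* See Appendix A-A. ∎

We keep these assumptions through Section IV.

### B. Regular Strands

Write $K_t(s)$ for the point $(t,s)$ of the flow box. Single out a point of $T$ and call it $0$. Fix $-1<\sigma_1<\dots<\sigma_{n-2}<1$ and put $\boldsymbol x=(K_0(\sigma_l))_l$. For $t\neq0$ and $c\notin\boldsymbol x\cup K_t([-1,1])$, define
$$W(t,c):=\text{the increment of }\arg D(K_t(s),\boldsymbol x,c)\text{ over }-1\le s\le1.$$
We call the strand $K_0$ *regular* if, for every $r$ with $|r|>1$,
$$\lim_{t'\to0}\ \sup_{t\ne0}\ \big|W(t,K_{t'}(r))-W(t,K_0(r))\big|=0. \tag{1}$$
Otherwise we call it *irregular*.

## III. Planar Embedding

The map $\pi_{\boldsymbol x}$ may oscillate without limit near the nodes, and its image may accumulate on itself. The following criterion tolerates this behavior.

**Proposition 1.** *Let $Y$ be a connected, noncompact, locally compact, separable metrizable space, and let $u:Y\to\mathbb C$ be continuous and injective. Assume the following.*

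*(a) Whenever the complement of a compact set is partitioned into open sets, one part contains the complement of a compact set.*

*(b) For each $c\in Y$ and each open neighborhood $U'$ of $c$, there are a neighborhood $U\subset U'$ of $c$ and a continuous $\Lambda:U\times(Y\setminus U')\to\mathbb C$ with*
$$e^{\Lambda(c',a)}=\frac{u(a)-u(c')}{u(a)-u(c)},\qquad \Lambda(c,a)=0. \tag{2}$$

*Then the one-point compactification of $Y$ embeds in $S^2$.*

*Proof.* See Appendix A-B. ∎

**Proposition 2.** *If some strand is regular, then $X$ embeds in $S^2$.*

*Proof.* See Appendix A-C. ∎

## IV. Rigidity of Irregular Strands

### A. Switches

We first express irregularity in the projective plane. Consider arcs $K:J\to\mathbb P^2$ and $R:J'\to\mathbb P^2$, together with arcs $A_j\to K$ and $R_j\to R$ converging uniformly. Assume that all of them lie in one set with no three collinear points, and that $K,R,A_j,R_j$ are pairwise disjoint for each $j$.

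Choose continuous lifts to $\mathbb C^3$, with those of $R_j$ converging to that of $R$. Let $2\pi\theta_j(s,\sigma,r)$ be a continuous argument of
$$\frac{\det(A_j(s),K(\sigma),R_j(r))}{\det(A_j(s),K(\sigma),R(r))}. \tag{3}$$
This ratio tends to $1$ locally uniformly where $s\ne\sigma$. Hence there are integers $N_j^\pm$ such that $\theta_j-N_j^\pm\to0$ locally uniformly on $\{\pm(s-\sigma)>0\}$. We call the configuration a *switch* if $N_j^+\ne N_j^-$ for all large $j$. Restricting $J$ and $J'$ to subintervals preserves a switch.

**Lemma 2.** *Suppose $K_0$ is irregular. After possibly reversing the parameter, there are nonzero $t_j,t_j'\to0$ and an integer $q\in[0,n-3]$ with the following property. Let $\boldsymbol p$ consist of $n-3$ points of $K_0$. Let $J$ be a compact parameter interval with $q$ of these points to its left and the others to its right. Let $J'$ be a compact interval to the right of $J$ and $\boldsymbol p$. Then the projections from $\boldsymbol p$ of*
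$$K_0|_J,\qquad K_0|_{J'},\qquad K_{t_j}|_J,\qquad K_{t'_j}|_{J'}$$
*form a switch $(K,R,A_j,R_j)$.*

*Proof.* See Appendix B-A. ∎

### B. From Switches to Real Curves

The next lemma lets us shrink a chord of an arbitrary arc while keeping its slope on one side of a circle.

**Lemma 3.** *Let $K,R:[0,1]\to\mathbb P^2$ be disjoint arcs whose union has no three collinear points, with $K$ in the affine chart. Suppose that all slopes $m(z,c)$ with $z\in K$, $c\in R$ lie in the open right half-plane. Suppose also that, for fixed $\rho_1<\rho_2$,*
$$|m(z,R(0))|<\rho_1,\qquad |m(z,R(1))|>\rho_2\qquad(z\in K).$$
*Then there are $\rho\in\{\rho_1,\rho_2\}$ and $\delta>0$ with the following property. For every $\varepsilon\in(0,\delta)$, some path of parameter pairs $(s,t)$, with $s<t$, runs from $t-s=\delta$ to $t-s=\varepsilon$ and satisfies $|m(K(s),K(t))|\ne\rho$ throughout.*

*Proof.* See Appendix B-B. ∎

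**Proposition 3.** *In a switch, $R$ contains a rectifiable subarc. Moreover, if $K$ has a tangent at an interior point $z$, then $m(z,R)$ lies in a circle.*

*Proof.* See Appendix B-C. ∎

**Theorem 2.** *If $K_0$ is irregular, then deleting at most $n^2$ points divides $\mathbb R$ into intervals, each of which $K_0$ maps into a real form of $\mathbb P^{n-1}$.*

*Proof.* See Appendix B-D. ∎

**Remark 1.** The Haar condition alone gives no such regularity. For every continuous real function $g$, the functions $1,\ s,\ s^2+\mathrm i g(s)$ span a Haar system on $[0,1]$, because all second divided differences of the last function have real part $1$.

### C. Existence of a Regular Strand

**Theorem 3.** *Some strand of the flow box is regular.*

*Proof.* See Appendix B-E. ∎

Theorem 1 now follows from Lemma 1, Theorem 3 and Proposition 2.

## V. Consequences and Examples

**Corollary 1.** *A compact Hausdorff space admitting a nontrivial continuous flow carries a complex Haar system if and only if it is planar.*

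*Proof.* A space with a Haar system is metrizable, and a flow on it has a local cross-section at each nonstationary point [12]. Explicitly, after rescaling time, choose a continuous real $g$ with $g(x\cdot1)\ne g(x)$. The function $\psi(y)=\int_0^1g(y\cdot s)\,ds$ has derivative $g(y\cdot1)-g(y)$ along orbits, which is nonzero near $x$. Flowing a small open piece of the level set of $\psi$ through $x$ for a short time gives a flow box. ∎

**Corollary 2.** *The circle is the only compact connected group carrying a complex Haar system. In particular, if $\Sigma$ is a solenoid other than the circle, no subspace of $C(\Sigma;\mathbb C)$ of finite dimension at least two gives unique best approximations to all functions.*

*Proof.* A nontrivial compact connected group has a nontrivial one-parameter subgroup [17], and hence a nontrivial flow. If it carries a Haar system, it is a homogeneous plane continuum containing an arc. By Bing's theorem [11], it is a simple closed curve. ∎

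Theorem 1 also decides the problem for the mapping torus of every homeomorphism of a compact space, and for every compact lamination. It applies equally to any compact space containing a nonempty open piece of one of these as an open subset.

## VI. Conclusions

We have solved the complex Mairhuber problem for compact spaces with a flow box, in every dimension $n\ge2$. The proof reduces planarity to the stability of one winding function, and shows that instability forces a real structure on merely continuous functions.

We have not solved the problem for all compact spaces. Together with [8], Theorem 1 shows that a counterexample can be neither locally connected nor acted on by a nontrivial flow. Nonplanar hereditarily indecomposable continua, such as pseudo-solenoids, are natural test cases. Our argument does not reach them, because Lemma 3 uses the linear order of an arc.

## Appendix A. Topological Proofs

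### A. Proof of Lemma 1

The sphere carries no complex Haar system [6]. An embedding in $S^2$ therefore always gives one in the plane. This settles $n=2$, and we use induction on $n$.

If $p$ is isolated in $X$, the functions vanishing at $p$ form a Haar system of dimension $n-1$ on $X\setminus\{p\}$, and induction applies. So assume that $X$ has no isolated points. Each proper closed subset is then planar, by projection from $n-2$ points outside it. If $X$ is disconnected, it is a disjoint union of two compact planar sets and is planar. We may thus assume that $X$ is a continuum.

*Case 1: $T$ contains a nondegenerate continuum $M$.* The set $M\times[0,1]$ has dimension at least two, so its image under a projection from points outside it has interior in $S^2$. By injectivity of the projection, $X$ has an open subset homeomorphic to $\mathbb R^2$.

Choose a round closed disk $N$ in this subset and a tuple $\boldsymbol x$ in its interior. The sets $X\setminus N$ and $\operatorname{int}N\setminus\boldsymbol x$ are connected. By invariance of domain along $\partial N$, their images under $\pi_{\boldsymbol x}$ lie on opposite sides of the Jordan curve $\pi_{\boldsymbol x}(\partial N)$. The Schoenflies theorem extends $\pi_{\boldsymbol x}|_{X\setminus\operatorname{int}N}$ to an embedding of $X$.

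*Case 2: $T$ has an isolated point.* Then some strand is open in $X$. Choose points $a'<a<\boldsymbol x<b<b'$ along it, and put $Z=X\setminus(a',b')$ and $u=\pi_{\boldsymbol x}$.

Slide the increasing tuple $(a,\boldsymbol x)$ to $(\boldsymbol x,b)$ within $[a,b]$. This homotopy shows that $D(a,\boldsymbol x,c)/D(b,\boldsymbol x,c)$ has a continuous logarithm for $c\in Z$. By Eilenberg's separation criterion, $u(Z)$ does not separate $u(a)$ from $u(b)$. The sets $u((a',a])$ and $u([b,b'))$ also avoid $u(Z)$. Hence an arc joins $u(a')$ to $u(b')$ and otherwise avoids $u(Z)$. Its union with $u(Z)$ is a copy of $X$.

In the remaining case, $T$ is locally compact, zero-dimensional and without isolated points. We replace it by a nonempty compact open subset, which is a Cantor set. ∎

### B. Proof of Proposition 1

We place $Y$ in an abstract surface, show that the surface has genus zero, and then add the point at infinity. Give $Y$ a metric $d$ with compact closed balls, and write $|a|$ for the distance from a base point.

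*Step 1: Construction of the surface.* By (b), there is a locally finite family of compact sets $U_l\ni c_l$, of diameter less than $1/10$, whose interiors cover $Y$. They come with logarithms $\Lambda_l$ as in (2), defined on $U_l\times\{a:d(a,c_l)\ge1/2\}$. By choosing the neighborhoods small before passing to a locally finite family, we arrange that
$$|\Lambda_l(c',a)|<1/2\qquad\text{for }|a|\le|c_l|+5. \tag{4}$$
Near any given point, (4) applies to all but finitely many $l$. So every point has a neighborhood on which all the functions $\Lambda_l(c',\cdot)$ oscillate by at most $1$, where defined. Call such neighborhoods *small*.

Let $\Delta_a\subset\mathbb C$ be the open disk with center $u(a)$ and radius $\varepsilon(a)$. Since $u$ is injective on compact balls, we can choose the continuous function $\varepsilon>0$ so small that the following holds whenever $d(a,a')\le4$ and $\Delta_a\cap\Delta_{a'}\ne\varnothing$.

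1. The points $a,a'$ lie in a common $U_l$ and in a common small neighborhood.
2. If $1\le d(a,b)\le2$, then $\log(z-u(b))$ has a branch of oscillation less than $1$ on $\Delta_a\cup\Delta_{a'}$.

Take the disjoint union of the disks, and glue $\Delta_a$ to $\Delta_{a'}$ along their planar intersection whenever $d(a,a')\le2$. By property 1, this is an equivalence relation. The quotient $\Sigma$ is a connected oriented Hausdorff surface, and the centers embed $Y$ properly in $\Sigma$.

*Step 2: The surface has genus zero.* An *edge* $e=(c',c'')$ is a path from the center of one disk to the center of another that meets it in $\Sigma$, running within their union. Every loop is homotopic to a concatenation of edges. Take two such loops in general position, with no vertex of either on the other. This is possible because $Y$ has no isolated points.

For an edge $e=(c',c'')$ of either loop, fix $l$ with $c',c''\in U_l$. For a vertex $a$ of the other loop, set
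$$I(e,a)=\begin{cases}\displaystyle\int_e\frac{dz}{z-u(a)},&d(c',a)\le2,\\[2mm] \Lambda_l(c'',a)-\Lambda_l(c',a),&d(c',a)\ge1.\end{cases}$$
Where both definitions apply, they are logarithms of the same number with modulus less than $1$, so they agree.

For an edge $e=(c',c'')$ of the first loop and an edge $e'=(a',a'')$ of the second, put
$$S(e,e')=\big[I(e,a'')-I(e,a')\big]-\big[I(e',c'')-I(e',c')\big].$$
If $d(c',a')\le3/2$, all four terms are integrals, and planar crossings of the two edges are exactly their crossings in $\Sigma$. Then $S(e,e')$ is $2\pi\mathrm i$ times their intersection number, with a fixed sign convention.

If $d(c',a')>3/2$, the edges are disjoint in $\Sigma$. The two brackets are logarithms of the same cross-ratio, and each has modulus at most $2$. Hence $S(e,e')=0$.

The sum of all $S(e,e')$ telescopes to zero. Thus all intersection numbers on $\Sigma$ vanish, and every compact subset of $\Sigma$ is planar.

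*Step 3: The point at infinity.* Choose closed half-radius disks whose interiors cover $Y$, with finitely many centers in each bounded set. Their union $P\subset\Sigma$ is connected, locally compact and locally connected. No point separates $P$, since the union of the open disks is a connected surface dense in $P$.

For each compact $F\subset P$, (a) shows that all but finitely many of these disks lie in one component of $P\setminus F$. Hence $P^+=P\cup\{\infty\}$ is a locally connected continuum without cut points, and it contains $Y\cup\{\infty\}$.

Claytor's theorem [9] states that such a continuum embeds in $S^2$ unless it contains a homeomorphic copy $G$ of $K_5$ or $K_{3,3}$. By Step 2, such a copy must contain $\infty$. Remove a small open star about $\infty$ from $G$, leaving a compact set $F\subset P$. The arms of the star lie in one component of $P\setminus F$, so they can be joined there by arcs. This gives a compact subset of $P$ with $K_5$ or $K_{3,3}$ as a minor, contradicting Step 2. ∎

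### C. Proof of Proposition 2

Let $K_0$ be regular. Put $Y=X\setminus K_0([-1,1])$ and $u=\pi_{\boldsymbol x}|_Y$. We normalize so that $\pi_{\boldsymbol x}(K_0(1))=\infty$, which makes $u$ finite.

*Step 1: The compactification and condition (a).* Choose a continuous $\eta:T\to[0,1]$ vanishing only at $0$. On the strand $K_t$, apply the map that is multiplication by $\eta(t)$ on $[-1,1]$, the identity outside $[-2,2]$, and linear in between. Extended by the identity, this is a continuous surjection $X\to X$ that collapses exactly $K_0([-1,1])$. So the one-point compactification of $Y$ is homeomorphic to $X$.

Consider a partition as in (a). For some $r>1$, each of the half-open arcs $K_0([-r,-1))$ and $K_0((1,r])$ lies in one part. Each of these parts contains $K_t([-r,r])$ for all $t\ne0$ near $0$. The two parts therefore coincide and contain the complement of a compact set. This proves (a). It also shows that $Y$ is connected, since $X$ is.

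*Step 2: Equicontinuity of $W$.* Fix $c\in Y$. Choose $r>1$ and a compact open neighborhood $T'$ of $0$ with $c\notin T'\times[-r,r]$. Put $Z=X\setminus(T'\times(-r,r))$.

For $b\in Y$, let $W_0(b)$ be the increment of $\arg D(\,\cdot\,,b)$ as the increasing tuple $(K_0(-1),\boldsymbol x)$ slides to $(\boldsymbol x,K_0(1))$. The function $W_0$ is continuous. Comparing the determinants at the endpoints gives, for $t\ne0$ near $0$,
$$W(t,b)=W_0(b)+\pi\nu_t(b)+\psi(t,b)\qquad(b\in Z).$$
Here $\nu_t:Z\to\mathbb Z$ is continuous, $\psi$ is jointly continuous, and $\psi(0,\cdot)=0$. By (1), we may choose $T'$ so that, for all $t\ne0$ sufficiently near $0$, $\nu_t$ is constant on $T'\times\{r\}$ and on $T'\times\{-r\}$.

Since $X$ is connected, every nonempty clopen subset of $Z$ meets one of these two sets. Hence $Z$ has at most one partition into two clopen sets containing them respectively. Each $\nu_t$ is either constant or has this partition as its level sets. So all $\nu_t$ are constant on one neighborhood of $c$, and the functions $W(t,\cdot)$ are equicontinuous at $c$.

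*Step 3: Condition (b).* Shrink $T'$ so that this equicontinuity holds for all $t\in T'\setminus\{0\}$. It persists when the increments are taken over $[-r,r]$, since the added terms are jointly continuous. We may assume that $U'$ misses $T'\times[-r,r]$.

For a small $U$, define $\Lambda$ as the principal logarithm for $a$ in the compact set $X\setminus(U'\cup(T'\times(-r,r)))$. Continue it along each $K_t$ with $t\in T'\setminus\{0\}$, starting from $s=-r$. Continue it along the two halves of $K_0$ from their outer ends.

The ratio in (2) equals $D(a,\boldsymbol x,c')/D(a,\boldsymbol x,c)$ up to a factor independent of $a$. By equicontinuity, if $U$ is small, every continuation along a whole strand reaches the principal value at $s=r$. Continuing from either end thus gives the same result, so $\Lambda$ is continuous at both halves of $K_0$. Proposition 1 now applies. ∎

## Appendix B. Rigidity Proofs

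For a switch, we may add an integer to $\theta_j$ and reverse the parameter on $J$ to arrange that $N_j^-=0<N_j^+$. We use two observations repeatedly.

**(O1)** If the lines through $A_j(s_j)$ and $K(\sigma_j)$ converge to a line missing $R(r)$, then $\theta_j(s_j,\sigma_j,r)$ is within $o(1)$ of an integer. This is uniform on compact sets of such $r$.

**(O2)** If $s_j\to s\in\operatorname{int}J$ and $r\in J'$, there are $k_j\in K$ with $k_j\to K(s)$ and $m(k_j,A_j(s_j))\to m(K(s),R(r))$.

The first follows from (3). For the second, use the intermediate value theorem to choose $\sigma_j$ with $\theta_j(s_j,\sigma_j,r)=1/2$, and apply (O1).

### A. Proof of Lemma 2

After reversing the parameter if necessary, (1) fails for some $r>1$ along sequences $t_j\ne0$ and $0\ne t_j'\to0$. Joint continuity of $W$ away from $t=0$ forces $t_j\to0$.

Now let $\sigma_1,\dots,\sigma_{n-2}$ and $r$ vary. The function
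$$\frac{D(K_{t_j}(s),K_0(\sigma_1),\dots,K_0(\sigma_{n-2}),K_{t_j'}(r))}{D(K_{t_j}(s),K_0(\sigma_1),\dots,K_0(\sigma_{n-2}),K_0(r))}$$
has a continuous argument on the convex set $\{\sigma_1<\dots<\sigma_{n-2}<r,\ s<r\}$. The hyperplanes $s=\sigma_l$ divide this set into $n-1$ convex chambers. On each chamber the function tends to $1$ locally uniformly, so its argument is close to one multiple of $2\pi$.

The failure of (1) says that these multiples differ for the first and last chambers. Along a subsequence, they differ across one fixed hyperplane $s=\sigma_{q+1}$. Projection from the other $n-3$ nodes turns the function into (3). ∎

### B. Proof of Lemma 3

Suppose the conclusion fails. Fix a small $\delta$ and either radius $\rho$. For some $\varepsilon>0$, the closed set $\{|m(K(s),K(t))|=\rho\}$ blocks all paths between the two parallel sides of the trapezoid
$$\{0\le s,\ t\le1,\ \varepsilon\le t-s\le\delta\}.$$
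It therefore contains a continuum $Z$ joining the sides $s=0$ and $t=1$.

*Step 1: The slope has a bounded argument on $Z$.* For $(s,t)\in Z$, write $\mu=m(K(s),K(t))$ and $m_r=m(K(s),R(r))$. Since no three points are collinear, $m_r\ne\mu$. Let $\varphi$ be the increment of $\arg(m_r-\mu)$ over $0\le r\le1$. Then
$$h=\operatorname{Arg}m_1+\operatorname{Arg}(1-\mu/m_1)-\operatorname{Arg}(1-m_0/\mu)-\varphi$$
is a continuous argument of $-\mu$ on $Z$.

If $h\in2\pi\mathbb Z$, then $\mu<0$. In that case $|\varphi|<\pi$, so $|h|<5\pi/2$. The interval $h(Z)$ thus contains no $2\pi k$ with $|k|\ge2$, and its length is at most $8\pi$.

*Step 2: There are chains of chords with monotone argument.* Consider the plane continua
$$\Gamma_{\rm out}=\{(s,h(s,t)):(s,t)\in Z\},\qquad \Gamma_{\rm in}=\{(t,h(s,t)):(s,t)\in Z\}.$$
They are disjoint, because a common point would give two consecutive chords of equal slope. For $x\in[\delta,1-\delta]$, let $b_{\rm out}(x)$ and $b_{\rm in}(x)$ be their greatest heights above $x$. Both exist, and they differ.

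The sign of $b_{\rm out}-b_{\rm in}$ cannot alternate at four points. Otherwise, attach an upward ray to the highest point above each of them. We would obtain two disjoint closed connected sets with interlacing vertical rays, contrary to the Jordan curve theorem. Hence $[\delta,1-\delta]$ splits into at most three intervals of constant sign.

On an interval where $b_{\rm out}>b_{\rm in}$, move from $s$ to a parameter $t$ with $(s,t)\in Z$ and $h(s,t)=b_{\rm out}(s)$. While we remain in the interval,
$$b_{\rm out}(t)>b_{\rm in}(t)\ge b_{\rm out}(s).$$
We obtain a chain of consecutive chords crossing the interval, with parameter steps in $[\varepsilon,\delta]$ and monotone $h$. Where $b_{\rm in}>b_{\rm out}$, the same construction works backward. By Step 1, the total variation of the slopes along these chains is at most $24\pi\rho$.

*Step 3: Summation by parts.* For a chain with vertices $(\tau_l,w_l)$, $0\le l\le N$, and slopes $\mu_0,\dots,\mu_{N-1}$, we have
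$$w_N-w_0-\mu_0(\tau_N-\tau_0)=\sum_{l=1}^{N-1}(\mu_l-\mu_{l-1})(\tau_N-\tau_l). \tag{5}$$

Divide $[0,1]$ into $M$ equal intervals, with $M$ large and $\delta<1/M$. Only boundedly many of them meet an endpoint or a sign change. So one interval $I$ is crossed, for both radii, by a chain whose slope variation within $I$ is at most $C/M$. The constant $C$ depends only on $\rho_2$. Let $\delta\to0$ along a sequence for which $I$ stays fixed.

Let $(\Delta\tau,\Delta w)$ be a chord realizing the diameter $L>0$ of $K(I)$. Its endpoints are limits of vertices of both chains. By (5), there are numbers $\lambda_1,\lambda_2$ with $|\lambda_k|=\rho_k$ and
$$|\Delta w-\lambda_k\Delta\tau|\le CL/M\qquad(k=1,2).$$
Since $|\lambda_1-\lambda_2|\ge\rho_2-\rho_1$, both $|\Delta\tau|$ and $|\Delta w|$ are $O(L/M)$. For large $M$, this contradicts the choice of the chord. ∎

### C. Proof of Proposition 3

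We first find $z\in K$ such that $m(z,R)$ contains a rectifiable arc.

Choose a chart in which the slopes from one interior point of $K$ to $R$ are finite. A linear change of coordinates applies an arbitrary affine map to the slopes. After such a change and after shrinking $J$, the hypotheses of Lemma 3 hold. Apply that lemma to a compact subinterval of $\operatorname{int}J$, obtaining $\rho$ and $\delta$.

Along a sequence $\varepsilon\to0$, the slopes on the resulting paths stay on one fixed side of the circle $|\mu|=\rho$. Choose distinct parameters $r_1,\dots,r_6$ near the end of $R$ whose slopes lie on the other side. The slopes $m(z,R(r_l))$, $z\in K$, then stay a fixed positive distance from all slopes on the paths.

*Step 1: There is a small triangle with comparable sides.* Define
$$\Theta_j(s,\sigma)=\operatorname*{median}_{l=1,2,3}\theta_j(s,\sigma,r_l),\qquad \Theta_j'(s,\sigma)=\operatorname*{median}_{l=4,5,6}\theta_j(s,\sigma,r_l).$$
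Fix a large $j$. For $(\sigma,\sigma')$ on one of our paths, taken in either order, consider the plane curve
$$\gamma_{\sigma,\sigma'}(s)=\big(\Theta_j(s,\sigma),\Theta'_j(s,\sigma')\big),\qquad s\in J.$$
It runs from near $(0,0)$ to near $(N_j^+,N_j^+)$. We claim that one of these curves passes through $o=(1/2,1/2)$.

Suppose not. Then the angle swept about $o$ varies continuously along each path and stays close to an odd multiple of $\pi$. When $\sigma'=\sigma+\delta$, the first coordinate settles near $N_j^+$ before the second leaves the vicinity of $0$. So the angle is near $\pi$. In the opposite order it is near $-\pi$.

On the other hand, the curves $\gamma_{\sigma,\sigma}$ avoid $o$ for large $j$. This follows from (O1), since a line through a point of $K$ meets $R$ at most once. If $\varepsilon$ is small enough, depending on $j$, then $\gamma_{\sigma,\sigma+\varepsilon}$ and $\gamma_{\sigma+\varepsilon,\sigma}$ both sweep nearly the same angle as $\gamma_{\sigma,\sigma}$. This contradiction proves the claim.

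We obtain $a_j\in A_j$ and $k_j,k_j'\in K$ such that $\Theta_j=1/2$ at $(a_j,k_j)$ and $\Theta_j'=1/2$ at $(a_j,k'_j)$. The three points converge to one point $z\in K$. By (O1),
$$m(a_j,k_j)\to\mu=m(z,R(r_l)),\qquad m(a_j,k_j')\to\mu'=m(z,R(r_{l'}))$$
for some $l\le3<l'$. In particular, $\mu\ne\mu'$. Dropping the index $j$, we have
$$\frac{\tau_a-\tau_k}{\tau_a-\tau_{k'}}=\frac{m(a,k')-m(k,k')}{m(a,k)-m(k,k')}.$$
The slope $m(k,k')$ stays away from $\mu$ and $\mu'$. Hence $|a_j-k_j|$ and $|a_j-k_j'|$ are comparable.

*Step 2: A two-parameter family of slopes lies in one arc.* Translate $a_j$ to the origin and rescale by $|a_j-k_j|^{-1}$. The three points converge to $a,k,k'$. Fix a small $\eta>0$. Subarcs $C_j$ of $A_j$ that start at $a_j$ and have rescaled diameter $\eta$ converge to a nondegenerate continuum $C\ni a$.

The continuum $C$ cannot lie in both lines $ak$ and $ak'$. By symmetry, assume that $m(\cdot,k)$ is nonconstant on $C$. In the same way, subarcs $C_j'$ of $K$ starting at $k_j$ converge to a continuum $C'\ni k$ of diameter $\eta$.

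At $(a_j,k_j)$, the median is attained at $r_l$. The other two values are near integers and lie on opposite sides of $1/2$. For small $\eta$, the slopes on $C_j\times C_j'$ stay away from the two corresponding marked slopes. By (O1) and connectedness, these two values stay near distinct integers throughout $C_j\times C_j'$.

If a limiting slope lay outside $m(z,R)$, then (O1) would make $\theta_j$ nearly constant in $r$. This is impossible, so
$$m(C\times C')\subset m(z,R). \tag{6}$$

*Step 3: The arc contains a Lipschitz graph.* Choose $\kappa_l\in C'\setminus\{k\}$ with $\kappa_l\to k$ and $(\kappa_l-k)/|\kappa_l-k|\to(\xi_\tau,\xi_w)$. Uniformly for $b\in C$,
$$m(b,\kappa_l)-m(b,k)=|\kappa_l-k|\left(\frac{m(b,k)\,\xi_\tau-\xi_w}{\tau_b-\tau_k}+o(1)\right). \tag{7}$$
The denominator has nearly constant argument, because $\eta$ is small. The numerator vanishes for at most one value of $m(b,k)$.

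Replace $C$ by a subcontinuum whose image $I=m(C,k)$ is a nondegenerate arc, small compared with its distance from that value. Such a subcontinuum is found by growing a continuous nested family of subcontinua from a suitable point. For large $l$, all increments (7) are then nonzero and lie in one closed acute cone $\mathcal C$.

By (6), both slopes on the left of (7) lie on the arc $m(z,R)$. Since $C$ is connected, the first is always ahead of the second along this arc, or always behind it. We may assume that it is ahead for all large $l$.

Let $\alpha,\alpha'\in I$, with $\alpha'$ ahead of $\alpha$. Starting at $\alpha$, repeatedly write the current point as $m(b,k)$ and move to $m(b,\kappa_l)$, until we pass $\alpha'$. Every step lies in $\mathcal C$, and the steps tend uniformly to zero as $l\to\infty$. Hence $\alpha'-\alpha\in\mathcal C$. Thus $I$ is a Lipschitz graph.

Apply this result again, to the subarc of $R$ over $I$ and a subarc of $K$ missing $z$. We obtain a subarc of $R$ whose projections from two distinct points $z,z'\in K$ are both rectifiable. These projections are coordinates off the line $zz'$, which misses $R$. So the subarc is rectifiable.

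*Step 4: A tangent gives a circle.* Suppose that $K(\sigma)-z=|K(\sigma)-z|(\pm\xi+o(1))$ on the two sides of $z$. Then $K$ crosses the real hyperplane through $z$ orthogonal to $\xi$. So there are points $a_j\in A_j$ on this hyperplane with $a_j\to z$. We may assume that $(a_j-z)/|a_j-z|\to\zeta$, where $\zeta\perp\xi$.

If $k_j\in K$ tends to $z$, orthogonality shows that every limiting direction of $a_j-k_j$ lies in the real span of $\xi$ and $\zeta$. The slopes of the nonzero vectors in a real plane form a circle or a single point. By (O2), this set contains $m(z,R)$. ∎

### D. Proof of Theorem 2

We use the switches of Lemma 2.

*Step 1: Rectifiable subarcs are dense in $K_0$.* Given an interval $J'$, choose $n$ points of $K_0$ to its left as the coordinate vertices of $\mathbb P^{n-1}$. No coordinate vanishes on $K_0(J')$. For each choice $\boldsymbol p$ of $n-3$ vertices in turn, Proposition 3 lets us shrink $J'$ so that the projection from $\boldsymbol p$ is rectifiable. At the end, all coordinate ratios have bounded variation on $J'$.

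*Step 2: Projections are circular.* Let $\boldsymbol x$ be any increasing $(n-2)$-tuple on $K_0$. Let $z$ be its $(q+1)$st entry, and let $\boldsymbol p$ consist of the others. By Step 1, $z$ is a limit of points at which the projection of $K_0$ from $\boldsymbol p$ has a tangent.

Apply Proposition 3 at these points and pass to the limit. It follows that $\pi_{\boldsymbol x}$ maps each compact arc of $K_0$ to the right of $\boldsymbol x$ into a circle. Overlapping arcs determine the same circle, so the whole ray maps into one circle.

*Step 3: The coordinates are real.* Let $H(r)$ be the real vector space of Hermitian forms on $\mathbb C^n$ vanishing on $K_0([r,\infty))$. It increases with $r$ and has dimension at most $n^2$. Deleting at most $n^2$ points therefore leaves open intervals on which it is constant.

Let $I$ be one of them. Choose $n+1$ points of $K_0(I)$ as the standard projective frame, with coordinates $y_1,\dots,y_n$. Fix $k\ne l$, and project from the other $n-2$ vertices. By Step 2, a nonzero Hermitian form in $(y_k,y_l)$ belongs to $H(r)$ for some $r\in I$, and hence for all $r\in I$.

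This form vanishes at $(1,0)$, $(0,1)$ and $(1,1)$, so it is a multiple of $\operatorname{Im}(y_k\bar y_l)$. All coordinate ratios are thus real on $K_0(I)$. ∎

### E. Proof of Theorem 3

Suppose that every strand is irregular. Fix $K_0$ and the sequences of Lemma 2. We will find three collinear points in one of the resulting switches.

*Step 1: Normalization.* By Theorem 2, after passing to a subsequence, there is one interval $I$ on which $K_0$ and every $K_{t_j}$ lie in real forms. A real form is determined by any projective frame that it contains. We may therefore choose coordinates with
$$K_0(I)\subset\mathbb{RP}^{n-1},\qquad K_{t_j}(I)\subset g_j\mathbb{RP}^{n-1},\qquad g_j\to\mathrm{Id},\qquad\det g_j=1.$$
Write $g_j=(\mathrm{Id}+\mathrm iE_j)\operatorname{Re}g_j$, with $E_j$ real. Since $\det(\mathrm{Id}+\mathrm iE_j)$ is real, $\operatorname{tr}E_j=O(\|E_j\|^3)$.

Take any switch from Lemma 2 with $\boldsymbol p,J,J'$ inside $I$. Then $K$ and $R$ lie in $\mathbb{RP}^2$. Choose a real chart with an endpoint of $R$ at vertical infinity, and shrink $J$ and $J'$. The arc $K$ becomes a graph with no three collinear points. So we may take it to be the graph of a strictly convex Lipschitz function, with all slopes from $K$ to $R$ finite.

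Let $\beta(a)$ be the distance from $\operatorname{Re}a$ to $K$.

*Step 2: The displacement of $A_j$ from $K$ is almost real.* We claim that, uniformly over compact subintervals of $\operatorname{int}J$, the points $a\in A_j$ satisfy
$$0<|\operatorname{Im}a|=o(\beta(a))\qquad(j\to\infty). \tag{8}$$

Let $a=a_j$ tend to an interior point $z$ of $K$. Choose distinct interior points $\mu,\mu'$ of the real interval $m(z,R)$. A real line passing near $z$ with slope near $\mu$ or $\mu'$ meets $R$. The chords of $K$ near $z$ therefore have slopes bounded away from $\mu$ and $\mu'$.

By (O2), there are $k,k'\in K$ tending to $z$ with $m(k,a)\to\mu$ and $m(k',a)\to\mu'$. The identity
$$\tau_a-\tau_k=(\tau_{k'}-\tau_k)\,\frac{m(k,k')-m(k',a)}{m(k,a)-m(k',a)}$$
gives $a-k=\lambda\big((1,\mu)+o(1)\big)$, with $\lambda$ real and nonzero. Hence $|\operatorname{Im}a|=o(|\lambda|)$, while $\beta(a)\ge c|\lambda|$ for some $c>0$. If $a$ were real, the line $ka$ would meet $R$, which is impossible. This proves (8).

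In particular, $E_j\ne0$. We may assume that $E_j/\|E_j\|\to E$, where $E$ is nonzero and traceless. Its eigenvectors lie in finitely many proper subspaces, so they represent only finitely many points of $X$.

Choose a point of $K_0(I)$ whose real lift $e$ is not an eigenvector. Then choose the points of $\boldsymbol p$ one at a time, on the prescribed sides of it, so that $e,Ee,\boldsymbol p$ are independent. We use this $\boldsymbol p$ from now on, with a short interval $J$ about the chosen point. Since projection from $\boldsymbol p$ is a real linear map,
$$\operatorname{Im}A_j(s)=\|E_j\|\big(y(s)+o(1)\big) \tag{9}$$
uniformly, where $y:J\to\mathbb R^2$ is continuous and nowhere zero. We shrink $J$ once more so that (8) holds on all of $A_j$, still measuring $\beta$ to the arc before this last shrinking.

*Step 3: The imaginary displacement does not cross $K$.* Fix a large $j$. For $a\in A_j$, let $\ell_a$ be the real line through $\operatorname{Re}a$ with direction $\operatorname{Im}a$. Its complexification contains $a$, so $\ell_a$ meets $K$ at most once. For $k\in K$ with $m(k,a)$ finite,
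$$\operatorname{sign}\operatorname{Im}m(k,a)=\operatorname{sign}\det(\operatorname{Re}a-k,\operatorname{Im}a). \tag{10}$$
We claim that $K$ never has points strictly on both sides of $\ell_a$.

Suppose that $\ell_a$ crosses $K$ at $z$. Its slope then lies outside the closed interval $S_z$ bounded by the slopes from $z$ to the endpoints of $K$. Nearby lines $\ell_{a'}$ also cross $K$, at points depending continuously on $a'$.

We show that this crossing point is locally constant. Otherwise, there are a point $z'\in K$ near $z$ and a small subarc $\Gamma\ni a$ of $A_j$ along which $\ell_{a'}$ passes across $z'$. By (10), $m(z',\Gamma)$ is a small arc joining the two sides of the real circle $\mathbb R\cup\{\infty\}$, away from $S_{z'}$.

For $l\to\infty$, choose $b_l\in A_l$ with $\operatorname{Re}\tau(b_l)=\tau(z')$, so that $b_l\to z'$. By (8), the curve $m(b_l,K)$ stays within $o(1)$ of the real circle in the spherical metric. As $k$ runs along $K$, the real direction from $\operatorname{Re}b_l$ to $k$ turns through the vertical and sweeps every compact arc of slopes outside $S_{z'}$. Since $m(b_l,\Gamma)\to m(z',\Gamma)$, the curves $m(b_l,K)$ and $m(b_l,\Gamma)$ meet for large $l$. This gives three collinear points, so the crossing point is locally constant.

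The set of $a'\in A_j$ whose line crosses $K$ at $z$ is therefore open. It is also closed, because the slopes of supporting lines at $z$ lie in the interior of $S_z$. So it is all of $A_j$.

Now choose $a'$ with $\operatorname{Re}a'$ near an interior point of $K$ well separated from $z$ and from the endpoints. For large $j$, the line through $z$ and $\operatorname{Re}a'$ meets $K$ twice. This contradiction proves the claim.

The claim has three consequences for large $j$.

1. The determinant in (10) has one weak sign on $K\times A_j$. Indeed, it has one weak sign for each $a$, is not identically zero in $k$, and depends continuously on $a$.
2. Away from the endpoints, $\operatorname{Re}a$ lies below $K$. Every line through a point just above a strictly convex graph crosses the graph.
3. At each interior parameter $s$, the line through $K(s)$ with direction $y(s)$ supports $K$. This follows from (9).

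*Step 4: A collinear triple.* Choose interior points $k_-,k_+$ of $K$, ordered from left to right. Put $\mu=m(k_-,k_+)$ and $v=w-\mu\tau$. On $K$, the function $v$ is strictly convex, takes equal values at $k_\pm$, and has its minimum at a point $z_*$ between them.

Choose $a_*\in A_j$ with $\operatorname{Re}\tau(a_*)=\tau(z_*)$. Let $A^-$ and $A^+$ be the subarcs of $A_j$ running from $a_*$ to fixed parameters slightly beyond those of $k_-$ and $k_+$. For $k\in K$ between $k_-$ and $k_+$, and for $a\in A^\pm$, put
$$Q=\operatorname{Re}v(a)-v(k),\qquad P=\operatorname{Re}\tau(a)-\tau(k).$$
If $|Q|\le\beta(a)/2$, then $|P|\ge c\beta(a)$ for some $c=c(\mu)>0$, because $|\operatorname{Re}a-k|\ge\beta(a)$.

Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $1$ on $[-1/4,1/4]$, and zero outside $[-1/2,1/2]$. Define the continuous function
$$F(k,a)=Q+\chi\!\left(\frac Q{\beta(a)}\right)\frac{\operatorname{Im}v(a)\,\operatorname{Im}\tau(a)}{P}.$$
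By (8), the second term is $o(\beta(a))$. So $\chi=1$ at every zero of $F$, and there
$$\operatorname{Re}m(k,a)=\mu,\qquad \operatorname{Im}m(k,a)=\frac{\operatorname{Im}v(a)}{P}. \tag{11}$$

By consequence 2, $Q\le-\beta(a_*)$ at $a_*$, so $F(k,a_*)<0$. At the outer ends of $A^\pm$, we have $F>0$. The parametric Poincaré–Miranda theorem gives a continuum of triples $(k,a^-,a^+)$, with $a^\pm\in A^\pm$, on which
$$F(k,a^-)=F(k,a^+)=0$$
and along which $k$ runs from $k_-$ to $k_+$. On this continuum $a^-\ne a^+$, since neither point equals $a_*$.

At $k=k_-$, the points $a^-$ and $a^+$ tend to $k_-$ and $k_+$ respectively as $j\to\infty$. The line of slope $\mu$ crosses $K$ at both $k_\pm$. By consequence 3, $v(y)\ne0$ at both points, so (9) makes both $|\operatorname{Im}v(a^\pm)|$ comparable to $\|E_j\|$.

The denominator $P$ tends to zero for $a^-$ and stays away from zero for $a^+$. By (11), for large $j$,
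$$|\operatorname{Im}m(k,a^-)|>|\operatorname{Im}m(k,a^+)|\qquad\text{at }k=k_-.$$
The reverse inequality holds at $k=k_+$. So the two absolute values agree at some triple of the continuum. By consequence 1, the imaginary parts themselves agree, and by (11) so do the real parts.

Thus $k,a^-,a^+$ are three distinct collinear points. This contradiction proves the theorem. ∎
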